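\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\bv}{\mathbf{v}}
\numberwithin{equation}{section}

\begin{document}

\title[Solitons with Prescribed Infinite Rod Structure]{Gravitational Solitons and Complete Ricci Flat Manifolds with Prescribed Infinite Rod Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct static vacuum gravitational solitons, in every spacetime dimension from five upward, with a prescribed doubly infinite sequence of rod structures. The sequence need not be periodic or consist of coordinate vectors. It must take finitely many values and satisfy an algebraic stability condition, which is automatic for coordinate vectors and for vectors in general position. For periodic sequences we prove that stability is necessary and sufficient for the existence of a space-periodic, asymptotically Kasner soliton. The time slices are complete simply connected Ricci flat manifolds of infinite topological type and generic holonomy. In each dimension greater than four they realize infinitely many homeomorphism types which do not occur for periodic solitons.
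\end{abstract}
\maketitle

\section{Introduction}

A row of static vacuum black holes cannot in general remain at rest, and the force needed to hold it appears as a conical singularity on the axis. Myers \cite{Myers} and Korotkin--Nicolai \cite{KN} found that the forces cancel in an infinite periodic row. In higher dimensions, different circles may close off on different intervals of the axis \cite{ER}, which leads to many further equilibria \cite{EHO,KR}. Khuri, Weinstein and Yamada \cite{KWY} combined the two mechanisms to obtain five-dimensional gravitational solitons, that is, nontrivial geodesically complete static vacuum spacetimes. Khuri, Reiris, Weinstein and Yamada \cite{KRWY} then showed that for every $n\geq2$, the periodic repetition of the rod structures $\e_1,\dots,\e_n$ is realized by an asymptotically Kasner soliton of dimension $n+3$. Its time slice is Ricci flat, of infinite topological type, and of generic holonomy, unlike the earlier hyper-K\"ahler examples \cite{AKL,Goto}.

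In these solitons the torus metric is diagonal, and the cone angles are removed with the help of $n$ free constants and a discrete symmetry. This reaches only very special periodic sequences. A non-diagonal periodic Ricci flat 4-manifold, with rod structures $\e_1,\e_1+\e_2,\e_2$ permuted by an isometry, was recently found by Ozuch \cite{Ozuch}. Much more is known for 4-manifolds with finitely many rods. Li and Sun \cite{LS} removed the cone angles for an infinite family of rod structures by varying the rod lengths, using a fixed point argument and a bubbling analysis; see \cite{LS2} for the compact Einstein case. Algebraic descriptions of toric instantons were given in \cite{ADN,DMT}. Aksteiner \cite{Ak} showed that their logarithmic angle defects form the gradient of a convex function of the lengths, and identified the collision of corners as the obstacle to existence.

Here we ask which infinite sequences of rod structures occur, in any dimension. We answer this completely for space-periodic, asymptotically Kasner solitons. We also show that the same condition suffices with no periodicity at all, provided that only finitely many different rod structures are used. In that case infinitely many cone angles have to be removed at once, without any symmetry. We do not prove that the condition is necessary for non-periodic solitons, and we do not address uniqueness or sequences with infinitely many values.

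The solitons are limits of finite configurations, whose rod lengths are adjusted in the spirit of \cite{LS}. The main work is to prove that no rod shrinks to a point or grows to a half-line in the limit. For this we write the finite configurations in closed form, in terms of two symmetric matrices. The formula is of Belinski--Zakharov type \cite{BZ}; see \cite{DM} for versions with matrix spectral data. Our use of rational matrix functions on the axis goes back to Ward \cite{Ward}. The two matrices are found by minimizing a function of Kempf--Ness type \cite{KeNe}, an idea suggested by the quiver description of Yang--Mills instantons \cite{KrNa}.

\section{Background and Setup}\label{sec2}

Let $n\ge2$. A \emph{rod sequence} is a sequence $(\bv_j)_{j\in\Z}$ in $\Z^n$ satisfying the admissibility condition $\Det_2(\bv_j,\bv_{j+1})=1$, where $\Det_2$ is the greatest common divisor of the $2\times2$ minors. The signs of the $\bv_j$ are immaterial, and we choose them so that parallel vectors are equal. An increasing sequence of \emph{corners} $z_j\to\pm\infty$ divides the boundary of the half-plane $\{(\rho,z)\mid\rho\geq0\}$ into \emph{rods} $\Gamma_j=[z_{j-1},z_j]$ of length $\ell_j$. In the product of the half-plane with $T^n=\R^n/2\pi\Z^n$, collapse the circle generated by $\bv_j$ over each $\Gamma_j$. The result is a smooth manifold $M^{n+2}$, on which we consider Weyl--Papapetrou metrics
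\begin{equation}\label{metric}
g=e^{2\alpha}(d\rho^2+dz^2)+F_{ik}\,d\phi^id\phi^k,\qquad \det F=\mathrm{const}\cdot\rho^2 .
\end{equation}
The matrices $P=\frac\rho2F^{-1}F_\rho$ and $Q=\frac\rho2F^{-1}F_z$ are self-adjoint with respect to $F$, and we write $|P|^2=\tr P^2$. The metric is Ricci flat precisely when \cite{Harmark,KRWY}
\begin{gather}
P_\rho+Q_z=0,\label{hm}\\
2\rho\,\alpha_\rho=|P|^2-|Q|^2-1,\qquad \rho\,\alpha_z=\tr PQ.\label{alpha}
\end{gather}
Equation \eqref{hm} states that $F$ is an axisymmetric harmonic map from $\R^3$, minus the axis, into $GL(n,\R)/O(n)$. It implies that \eqref{alpha} is integrable, and that $2\rho^2(\alpha_{\rho\rho}+\alpha_{zz})=1-|P|^2-|Q|^2$.

For $x\in\R$ set
\[
r(x)=\sqrt{\rho^2+(x-z)^2},\qquad \mu(x)=r(x)+(x-z),\qquad \nu(x)=r(x)-(x-z),
\]
so that
\begin{equation}\label{munu}
\mu\nu=\rho^2,\qquad \mu_\rho=\nu_\rho=\rho/r,\qquad \mu_z=-\mu/r,\qquad \nu_z=\nu/r .
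\end{equation}
Near the axis we use the coordinates $w=(\rho^2,z)$ inside a rod, and $w=(\mu(z_j),\nu(z_j))$ at the corner $z_j$. A solution $F$ is \emph{regular} if it is smooth in $w$ and $F\bv_j=0$ on $\Gamma_j$. Put
\[
\|\bv\|=|\bv|_F/(\rho e^{\alpha}),
\]
and use the same notation for the induced norms on exterior powers.

\begin{lemma}\label{reg}
Let $F$ be regular. Then $\alpha$ is smooth in $w$ inside each rod, and $\sigma=\alpha+\frac12\log(\mu+\nu)$ is smooth in $w$ at each corner. The limit $\kappa_j$ of $\|\bv_j\|$ on $\Gamma_j$ is a positive constant. If all $\kappa_j=1$, then $g$ is smooth on $M^{n+2}$.
\end{lemma}

\begin{proof}
Complete $\bv_j$ to a basis of $\Z^n$. Inside $\Gamma_j$ the first row and column of $F$ are divisible by $\rho^2$. By Cramer's rule $F_{11}=\rho^2e^u$ with $u$ smooth, and $F^{-1}$ becomes smooth when $1/F_{11}$ is subtracted from its first entry. Hence $\mathcal T=-\tr(dF^{-1}dF)$ differs from $(d\log F_{11})^2$ by a tensor smooth in $w$. By \eqref{alpha}, $\alpha$ is smooth and $2\alpha_z=u_z$ on the rod, so $\kappa_j$ is constant.

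At a corner, start the basis with $\bv_j,\bv_{j+1}$. In the same way $F_{11}/\nu$ and $F_{22}/\mu$ are smooth and positive, and $\mathcal T-(d\log F_{11})^2-(d\log F_{22})^2$ is smooth. Set $r_1=\sqrt\nu$ and $r_2=\sqrt\mu$, so that $d\rho^2+dz^2=(\mu+\nu)(dr_1^2+dr_2^2)$, and extend $\sigma$ evenly to a punctured disc in the $(r_1,r_2)$-plane. The second order equation for $\alpha$ shows that $\Delta\sigma$ is smooth across the origin. Under dilations $\mathcal T$ tends to the tensor of the flat solution $\diag(\nu,\mu,1,\dots,1)$, for which $\sigma$ is constant. Thus $\sigma=o(|\log(\mu+\nu)|)$, and the singularity is removable.

If $\kappa_j=\kappa_{j+1}=1$, then $F_{ii}-r_i^2e^{2\sigma}$ is divisible by $r_i^4$ for $i=1,2$. So $g$ is built, with smooth coefficients, from the smooth tensors $dr_i^2+r_i^2(d\phi^i)^2$, $r_i^2d\phi^i$, and $d\phi^k$ for $k>2$. The same reasoning applies inside a rod.
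\end{proof}

The cone angle on $\Gamma_j$ is $2\pi\kappa_j$. By a \emph{soliton} we mean a spacetime $(\R\times M^{n+2},-dt^2+g)$ in which $g$ is complete and comes from a regular solution with all $\kappa_j=1$. It is \emph{space-periodic} if $F$ and $\alpha$ are periodic in $z$. It is \emph{asymptotically Kasner} if, in some basis of $\R^n$ and for some constants $\theta_i$, the matrix $\rho^{-\theta_i-\theta_k}F_{ik}$ tends to the identity as $\rho\to\infty$, uniformly in $z$ and with gradient $o(\rho^{-1})$.

The distance between two solutions of \eqref{hm} is subharmonic in $\R^3$ away from the axis, because the target is simply connected and nonpositively curved \cite{SY}. Where both are regular with the same rods, the distance is locally bounded, and so it is subharmonic across the axis as well.

\section{Statement of Results}

Call $\bv_a,\dots,\bv_b$, with $b\geq a+2$, a \emph{planar block} if $\bv_j=x_j\bv_a+y_j\bv_b$ for $a<j<b$. Admissibility then forces $\bv_a$ and $\bv_b$ to be independent. For a positive definite matrix $S=(S_{ik})_{a<i,k<b}$ define
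\begin{equation}\label{qj}
q_j(S)=\frac{\det(S_{ik}+y_iy_k)_{a<i,k\leq j}\;\det(S_{ik}+x_ix_k)_{j\leq i,k<b}}{\det S},\qquad a<j<b.
\end{equation}
The block is \emph{collapsible} if $\inf_S\max_jq_j(S)\leq1$. A rod sequence is \emph{stable} if it has no collapsible block. For a planar block of three vectors the infimum is $4/\Det_2(\bv_a,\bv_b)^2$. When $n=2$, such a block is therefore collapsible exactly when the sphere over the middle rod has self-intersection at least $2$ in absolute value.

\begin{theorem}\label{thm1}
Let $n\geq2$. Every stable rod sequence which generates $\Z^n$ and takes finitely many values is realized by a soliton. Its time slice is a complete simply connected Ricci flat manifold, with $b_2=b_n=\infty$ and holonomy $SO(n+2)$. Moreover, if all values of the sequence occur for $|j|\leq m_0$ and $L=\sum_{|j|\leq m_0}\ell_j$, then the torus metric $F(L,z_0)$ may be prescribed to be any positive definite matrix $G_0$.
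\end{theorem}

For periodic sequences the condition is sharp.

\begin{theorem}\label{thm2}
A periodic rod sequence generating $\Z^n$ is realized by a space-periodic, asymptotically Kasner soliton if and only if it is stable. The time slice has the topological and holonomy properties listed in Theorem \ref{thm1}.
\end{theorem}

Stability is often automatic. In particular it is no restriction within the diagonal class studied in \cite{KRWY}, whose Theorem 1 concerns the period $\e_1,\dots,\e_n$.

\begin{theorem}\label{thm3}
A rod sequence is stable if any three consecutive terms are linearly independent, or more generally if $\Det_2(\bv_a,\bv_b)=1$ for each planar block. Consequently every doubly infinite word in $\e_1,\dots,\e_n$, which uses each letter and has no two equal neighbors, is realized by a soliton. For such a word $F$ may be taken diagonal. Wick rotation of any angle then turns the time slice into a static vacuum black hole spacetime without conical singularities.
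\end{theorem}

Taking $n=3$, we see that infinitely many static black holes in five dimensions can be in equilibrium, with spheres and rings occurring in any order. Dropping periodicity also gives new manifolds. A simply connected time slice with a periodic rod sequence is simply connected at infinity, whereas in general we have the following.

\begin{theorem}\label{thm4}
Let $n\geq3$. Every abelian group generated by at most $n-2$ elements is the fundamental group at infinity of one of the Ricci flat manifolds $M^{n+2}$ of Theorem \ref{thm1}.
\end{theorem}

\section{Finite Rod Configurations}\label{sec4}

A \emph{configuration} consists of the vectors $\bv_j$ with $|j|\leq N$, rods $\Gamma_j$ filling an interval $[z_-,z_+]=[z_{-N-1},z_N]$, and an inner product $G$ on $\R^n$. We will associate with it an explicit solution of \eqref{hm}. Throughout, $c$ and $C$ are positive constants which may change from line to line.

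\subsection{A variational problem}\label{4.1}
Let $H$ be the real vector space with basis $\psi_j$, $|j|\le N$, and define $Y\colon H\to\R^n$ by $Y\psi_j=\bv_j$. Write $V_{\leq j}$, $V_{\geq j}$, $V_{[a,b]}$ for the spans of the indicated basis vectors. Given an inner product $h=\langle\cdot,\cdot\rangle$ on $H$, let $\pi_{\leq j}$, $\pi_{\geq j}$ be the orthogonal projections onto $V_{\leq j}$, $V_{\geq j}$, and let $D_I$ be the Gram determinant of $(\psi_i)_{i\in I}$. For $j\in I$ set
\[
k_j^I=D_{I\cap(-\infty,j]}\,D_{I\cap[j,\infty)}/D_I,\qquad k_j=k_j^{[-N,N]}.
\]
The number $k_j^I$ is nondecreasing in $I$. Indeed, adding an index $i$ multiplies it by the ratio of the squared distances from $\psi_i$ to a subspace and to a larger subspace. With $Y^*$ the adjoint for $h$ and $G$, consider
\[
\mathcal E(h)=\tr Y^*Y+\sum_j\ell_j\log k_j(h).
\]

This function has a minimum. To see this, put $t=\tr Y^*Y$. Then $|Y\psi|^2\leq t|\psi|^2$, so $k_j\geq|\psi_j|^2\geq c/t$ and $D_{[j,j+1]}\geq c/t^2$. On a sublevel set, therefore, $t$, $k_j$ and $|\psi_j|$ are bounded above. Since $D_{[-N,j+1]}\geq D_{[-N,j]}D_{[j,j+1]}/k_j$, the full Gram determinant is bounded below, and the sublevel set is compact.

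The minimizer is unique. Along $h(e^{sX}\cdot,\cdot)$, with $X$ self-adjoint, the trace term is convex in $s$ and $\log D_{[-N,N]}$ is affine. Each $\log D_I$ is convex by the Cauchy--Binet formula, and is affine only if $X$ preserves the corresponding span. If $\mathcal E$ is constant along the path, then $YX=0$ and $X$ preserves each line $V_{\leq j}\cap V_{\geq j}=\R\psi_j$, whence $X=0$.

From now on $h$ is the minimizer. It depends continuously on $(\ell,G)$, and a dilation of the rods only multiplies it by a constant. Its Euler--Lagrange equation is $Y^*Y=\sum\ell_j(\pi_{\leq j}+\pi_{\geq j}-1)$, that is,
\begin{equation}\label{BA}
B-A=Y^*Y,\qquad\text{where}\quad A=z_+-\sum\ell_j\pi_{\leq j},\quad B=z_-+\sum\ell_j\pi_{\geq j}.
\end{equation}
Unit vectors $\xi_i\in V_{\leq i+1}\ominus V_{\leq i}$ and $\eta_i\in V_{\geq i}\ominus V_{\geq i+1}$ form eigenbases, with $A\xi_i=z_i\xi_i$ and $B\eta_i=z_i\eta_i$. We regard them also as linear functionals on $H$. At a corner $z_j$, $-N\le j<N$, put
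\begin{equation}\label{dj}
d_j^+=\xi_j(\psi_{j+1})^2,\qquad d_j^-=\eta_j(\psi_j)^2,\qquad\text{so that}\quad k_{j+1}/k_j=d_j^+/d_j^- .
\end{equation}

For real $\zeta$ different from all $z_i$, let
\[
\mathcal P(\zeta)=1-Y(\zeta-A)^{-1}Y^*,\qquad \Omega_\zeta=(\zeta-A)^{-1}-(\zeta-B)^{-1}=-(\zeta-A)^{-1}Y^*\mathcal P(\zeta)^{-1}Y(\zeta-A)^{-1}.
\]
The number of negative eigenvalues of $\zeta-B$ exceeds that of $\zeta-A$ by at most one. Comparing the two Schur complements of $\left(\begin{smallmatrix}\zeta-A&Y^*\\Y&1\end{smallmatrix}\right)$, we find that $\mathcal P(\zeta)$ has at most one negative eigenvalue. Hence \emph{$\Omega_\zeta$ has at most one positive eigenvalue}. As a bilinear form on $V_{[a,b]}$, and for $z_{a-1}<\zeta<z_b$,
\begin{equation}\label{Omega}
\Omega_\zeta=\Theta+\sum_{a\leq i<b}\frac{\xi_i^2-\eta_i^2}{\zeta-z_i},\qquad \Theta=\sum_{i<a}\frac{\xi_i^2}{\zeta-z_i}+\sum_{i\geq b}\frac{\eta_i^2}{z_i-\zeta}\geq0 .
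\end{equation}
Since $A$ preserves $V_{\leq b}$ and $B$ preserves $V_{\geq a}$, we also have
\begin{equation}\label{rel}
\chi\in V_{[a,b]}\cap\ker Y\quad\Longrightarrow\quad u:=A\chi=B\chi\in V_{[a,b]}\quad\text{and}\quad\Omega_\zeta(\zeta\chi-u,\cdot)=0 .
\end{equation}

\subsection{The associated solution}\label{4.2}
Working in a $G$-orthonormal basis, define for $\rho>0$
\begin{equation}\label{F}
W=\mu(A)+\nu(B),\qquad \tilde W=\nu(A)+\mu(B)=W+2Y^*Y,\qquad F=1-2Y\tilde W^{-1}Y^* .
\end{equation}
Then $F^{-1}=1+2YW^{-1}Y^*$, so $0<F\leq G$. Since $d\tilde W=dW$, we get $F^{-1}dF=2YW^{-1}dW\,\tilde W^{-1}Y^*$. The identity $\mu\nu=\rho^2$ gives
\[
X:=W^{-1}\mu(A)=\mu(B)\tilde W^{-1},\qquad 1-X=\nu(A)\tilde W^{-1}.
\]
Therefore $dX=W^{-1}\big(\nu(A)\,d\mu(A)-\mu(B)\,d\nu(B)\big)\tilde W^{-1}$. By \eqref{munu}, this reads $X_z=-\rho W^{-1}W_\rho\tilde W^{-1}$ and $X_\rho=\rho W^{-1}W_z\tilde W^{-1}$. Thus $P=-YX_zY^*$ and $Q=YX_\rho Y^*$, which proves \eqref{hm}. Furthermore
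\begin{equation}\label{det}
\det F=\frac{\det W}{\det\tilde W}=\frac{\det\mu(A)}{\det\mu(B)}=\frac{\mu(z_-)}{\mu(z_+)}.
\end{equation}
So $\hat F=\diag\big(F,\nu(z_-)\mu(z_+)\big)$ solves \eqref{hm} and has determinant $\rho^2$. We write $\hat P,\hat Q$ for its two matrices. For a configuration, $\alpha$ will denote a solution of \eqref{alpha} formed from $\hat P,\hat Q$.

The matrix $\tilde W=r(A)+r(B)+Y^*Y$ remains invertible on the axis, because $\xi_j\neq\pm\eta_j$. Hence $F$ is analytic in $w$. Moreover
\[
FY=Y\tilde W^{-1}W,\qquad 2Y^*FY=W-W\tilde W^{-1}W,
\]
and $W\psi_j=0$ on $\Gamma_j$. It follows that $\hat F$ is regular along $(z_-,z_+)$. Expanding the second identity for $z$ inside $\Gamma_j$, we obtain
\begin{equation}\label{omega}
\omega_j(z):=\sum_i\frac{\xi_i(\psi_j)^2+\eta_i(\psi_j)^2}{|z-z_i|}=4\lim_{\rho\to0}\frac{|\bv_j|_F^2}{\rho^2}=4\kappa_j^2e^{2\alpha(0,z)} .
\end{equation}
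At the corner $z_j$ it gives $|\bv_j|_F^2\sim\frac12d_j^-\nu$, $|\bv_{j+1}|_F^2\sim\frac12d_j^+\mu$, and $F(\bv_j,\bv_{j+1})=O(\mu\nu)$. Thus $\kappa_j^2=\frac12d_j^-e^{-2\sigma}$ and $\kappa_{j+1}^2=\frac12d_j^+e^{-2\sigma}$, with $\sigma$ evaluated at the corner. By \eqref{dj}, \emph{the ratio $\kappa_j^2/k_j$ is independent of $j$}. We call the configuration \emph{balanced} if all $k_j$ are equal, and then normalize $\alpha$ so that all $\kappa_j=1$. In general, as $\rho\to0$ along $z=z_j$,
\begin{equation}\label{corner}
\rho^{-1}|\bv_j\wedge\bv_{j+1}|_F\to\tfrac12(d_j^+d_j^-)^{1/2},\qquad \|\bv_j\wedge\bv_{j+1}\|\to2\kappa_j\kappa_{j+1}.
\end{equation}

\subsection{Gradient bounds and monotonicity}
Put $\Xi=\sqrt2\,\tilde W^{-1}Y^*$. Then $dF=\Xi^*dW\,\Xi$, and
\[
\Xi F^{-1}\Xi^*=W^{-1}-\tilde W^{-1}\leq W^{-1},\qquad \Xi^*W\Xi=F(1-F)\leq F .
\]
Since $\rho^2+\mu^2=2r\mu$ and $\rho^2+\nu^2=2r\nu$, the contributions of both $A$ and $B$ to the block matrix
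\[
\begin{pmatrix}W&W_\rho+iW_z\\W_\rho-iW_z&2W_\rho/\rho\end{pmatrix}
\]
are positive semidefinite. Taking the Schur complement yields $(F_\rho-iF_z)F^{-1}(F_\rho+iF_z)\leq2F_\rho/\rho$. Equivalently, as Hermitian operators with respect to $F$,
\begin{equation}\label{Z}
(P-iQ)(P+iQ)\leq P .
\end{equation}
In particular $Q^2\leq P-P^2\leq\frac14$.

The proofs of \eqref{hm} and \eqref{Z} used only that $A$, $B$ are symmetric and $B-A=Y^*Y$. We claim that each exterior power $\Lambda^kF$ also has the form \eqref{F}, for some such data. For $\zeta>z_+$ we have $F(0,\zeta)=\mathcal P(\zeta)$. Near a pole, $\mathcal P=\mathcal P_1-yy^*/(\zeta-z_i)$ with $\mathcal P_1$ holomorphic. Here $\mathcal P_1(z_i)\geq0$ on $y^\perp$, since otherwise $\mathcal P$ would have two negative eigenvalues just to the right of $z_i$. Hence $\Lambda^k\mathcal P$ has at most a simple pole, with residue $-\iota_y^*\,\Lambda^{k-1}\mathcal P_1(z_i)\,\iota_y\leq0$, where $\iota_y$ is contraction with $y$. As $\Lambda^k\mathcal P\to1$ at infinity, it equals $1-Y'(\zeta-A')^{-1}Y'^*$ for some $Y'$ and some symmetric $A'$. The solution built from $A'$ and $B'=A'+Y'^*Y'$ agrees with $\Lambda^kF$ on the axis for large $z$. There both are analytic in $(\rho^2,z)$ and invertible, so \eqref{hm} determines their Taylor series in $\rho^2$ from the axis values. This proves the claim.

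Thus every sum of eigenvalues of $Q$ lies in $[-\frac12,\frac12]$. The case $k=n$ shows that \eqref{Z} holds for $\hat P$, $\hat Q$, whose last entries are $1-\tr P$ and $-\tr Q$. We conclude that
\begin{equation}\label{bounds}
\hat P\geq0,\qquad\tr\hat P=1,\qquad|\hat Q|^2\leq\tfrac12 .
\end{equation}
Consequently $\hat F$, $\alpha$ and $\log\|\bv\|$ are uniformly Lipschitz for the hyperbolic metric $\rho^{-2}(d\rho^2+dz^2)$. By elliptic regularity, any sequence of these solutions subconverges smoothly on $\{\rho>0\}$, after constant linear changes of basis, to a real analytic solution.

Let $\Pi$ be the $\hat F$-orthogonal projection onto the span of the independent vectors appearing below. Then \eqref{alpha} gives
\begin{equation}\label{mono}
\begin{split}
\rho\partial_\rho\log\|\bv\wedge\bv'\|&=-|\hat P-\tfrac12\Pi|^2-(\tfrac12-|\hat Q|^2)\leq0,\\
\rho\partial_\rho\log\|\bv\wedge\bv'\wedge\bv''\|&=-\tfrac32|\hat P-\tfrac13\Pi|^2-\tfrac32(\tfrac12-|\hat Q|^2)-\tfrac14\leq-\tfrac14 .
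\end{split}
\end{equation}
Also $\rho\partial_\rho\log|\bv\wedge\bv'|_F=\tr\hat P\Pi\leq1$. By \eqref{corner}, at every point $(\rho,z_j)$ we therefore have
\begin{equation}\label{dlow}
(d_j^+d_j^-)^{1/2}\geq2\rho^{-1}|\bv_j\wedge\bv_{j+1}|_F=2\rho e^{2\alpha}\|\bv_j\wedge\bv_{j+1}\| .
\end{equation}

\subsection{Estimates at the axis}\label{4.4}
Suppose that $0\in(z_-,z_+)$, that each nonzero $z_i$ has $|z_i|\geq1$, and that $|A|+|B|\geq\gamma>0$. If $0$ is not a corner we may take $\gamma=2$. Let the subscript $0$ denote evaluation at $(\rho,z)=(1,0)$. For complex $|w|<\epsilon$ and $x=z_i$ we have $|\mu(x)|\leq C\mu_0(x)$, $|\nu(x)|\leq C\nu_0(x)$, and $|r(x)-|x||\leq C\epsilon$. So with $E=W-W_0$, the matrix $W_0^{-1/2}EW_0^{-1/2}$ is bounded. For small $\epsilon=\epsilon(\gamma)$,
\[
\operatorname{Re}\tilde W\geq|A|+|B|+Y^*Y-C\epsilon\geq c\tilde W_0\geq cW_0 .
\]
The resolvent identity gives $F-F_0=\Xi_0^*(E-E\tilde W^{-1}E)\Xi_0$, and $\Xi_0^*W_0\Xi_0\leq F_0$. Hence \emph{$F$ is holomorphic for $|w|<\epsilon$, and bounded by $C(\gamma)$ in an $F_0$-orthonormal basis}. The same is clear for the last entry of $\hat F$.

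Inside a rod, the proof of Lemma \ref{reg} now gives uniform bounds. After scaling, if $z\in\Gamma_j$ is at distance at least $s$ from the ends of the rod, then with $C=C(n)$,
\begin{equation}\label{rod}
|\alpha(s,z)-\alpha(0,z)|\leq C,\qquad C^{-1}\kappa_j\leq\|\bv_j\|(s,z)\leq C\kappa_j .
\end{equation}

Consider a sequence of configurations for which $F(1,0)$ stays in a compact set of positive definite matrices. Call $\Gamma_j$ \emph{controlled} if it meets a fixed bounded set and its length is bounded below. By \eqref{omega} and \eqref{rod}, a controlled rod satisfies
\begin{equation}\label{weight}
\sum_i\frac{\xi_i(\psi_j)^2+\eta_i(\psi_j)^2}{1+|z_i|}\leq C .
\end{equation}
Together with \eqref{dlow}, this gives $c\leq d_j^\pm\leq C$ at a corner between two controlled rods. If $\Gamma_{a-1},\dots,\Gamma_b$ are controlled and $\chi$ is fixed, then the vector $u$ in \eqref{rel} has bounded coefficients. Indeed, it solves the triangular system $\xi_i(u)=z_i\xi_i(\chi)$, $a-1\leq i<b$.

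At a corner between controlled rods, $\gamma$ is bounded below. To see this, translate so that $z_j=0$, let $|\psi|=1$, and set $s=\langle(|A|+|B|)\psi,\psi\rangle$. By \eqref{weight}, expansion in the $\xi_i$ gives $\langle\psi,\psi_j\rangle=O(\sqrt s)$. Expansion in the $\eta_i$ gives $\langle\psi,\psi_j\rangle=\eta_j(\psi)\eta_j(\psi_j)+O(\sqrt s)$. Since $\eta_j(\psi)^2\geq1-Cs$ and $d_j^-\ge c$, it follows that $s\geq c$.

\begin{lemma}\label{limit}
Suppose that $N\to\infty$, that $F(1,0)$ stays in a compact set, and that the $z_j$ converge to a strictly increasing sequence tending to $\pm\infty$. Then $F$ and $\alpha-\alpha(1,0)$ subconverge to a regular solution of \eqref{metric}--\eqref{alpha}, the ratios $\kappa_j/\kappa_i$ converge to those of the limit, and the limit metric is complete. If the limit rods and their vectors are periodic, then so are $F$ and $\alpha$.
\end{lemma}

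\begin{proof}
All rods are controlled, so the estimates above give convergence of $F$ up to the axis. Since $z_\pm\to\pm\infty$, the last entries of $\hat P$ and $\hat Q$ tend to zero, and the limit satisfies \eqref{metric}--\eqref{alpha}. By \eqref{bounds} we have $-\frac34\leq\rho\alpha_\rho\leq0$. For $R=\sqrt{\rho^2+z^2}\geq1$ this yields
\[
e^{\alpha(\rho,z)}\geq e^{\alpha(R,z)}\geq ce^{\alpha(R,0)}\geq cR^{-3/4},
\]
which proves completeness.

Suppose the rods have period $1$. Then $\dist(F(\rho,z),F(\rho,z+1))$ is subharmonic on $\R^3$ and at most $C\log(1+1/\rho)$. Its averages over large balls tend to zero, so it vanishes. Finally, $\alpha(\rho,z+1)-\alpha(\rho,z)$ is constant by \eqref{alpha} and is $O(1/\rho)$, so it vanishes too.
\end{proof}

\section{Control of the Rod Lengths}

In this section the rod sequence is stable and takes finitely many values.

\subsection{Lower bounds}

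\begin{proposition}\label{low}
Fix $R\geq1$, $c_0>0$ and $G_0$. Consider a sequence of configurations with $F(1,0)=G_0$, each having a rod of length at least $c_0$ which meets $[-1,1]$. Suppose that for some numbers $\delta\in[0,c_0)$, the rods meeting $[-R-1,R+1]$ satisfy, uniformly in $j$,
\[
\ell_j\geq\delta,\qquad\kappa_j\leq1+o(1),\qquad\text{and}\qquad\kappa_j\geq1-o(1)\ \text{ whenever }\ \ell_j>\delta .
\]
Then the lengths of the rods meeting $[-R,R]$ are bounded away from zero.
\end{proposition}

\begin{proof}
\emph{Step 1: an integral bound.} Applying \eqref{rod} to the long rod shows that $\alpha(1,z)\leq C$ for $|z|\leq R+1$. At these points every nonzero integral multivector has norm $\|\cdot\|\geq c$. By \eqref{mono}, independent integer vectors satisfy
\begin{equation}\label{noncoll}
\|\bv\wedge\bv'\|\geq c,\qquad\|\bv\wedge\bv'\wedge\bv''\|\geq c\rho^{-1/4}\qquad\text{for }\rho\leq1,\ |z|\leq R+1 .
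\end{equation}
At a corner $z_j$ in this range, \eqref{corner} gives $\kappa_j,\kappa_{j+1}\geq c$, so $d_j^+$ and $d_j^-$ are comparable. Let $\Pi$ be the projection onto the span of $\bv_j,\bv_{j+1}$. Integrating \eqref{mono} along $z=z_j$ gives
\begin{equation}\label{defect}
\int_0^1\Big(|\hat P-\tfrac12\Pi|^2+\tfrac12-|\hat Q|^2\Big)\frac{d\rho}\rho\leq C .
\end{equation}

\emph{Step 2: blow-up.} Suppose the conclusion fails. Among the rods with $|z_j|<R+1$, choose one minimizing $\ell_j/(R+1-|z_j|)$. Along a subsequence this ratio tends to zero. Translate and dilate so that the rod has length $1$ and has a corner at the origin. In any bounded region, all rods then have length at least $1-o(1)$. Pass to a limit of $\hat F$ and of the set of endpoints $z_i$. In the limit, \eqref{defect} holds over each corner with the integral taken over $(0,\infty)$.

The last entry of $\hat P$ is $\frac{\mu}{2r}(z_-)+\frac{\nu}{2r}(z_+)$, and that of $\Pi$ is zero. If $z_-$ or $z_+$ stayed bounded, the integral would diverge at infinity. So all limit endpoints are corners.

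We claim that there are finitely many. Otherwise, dilate the limit solution so that ever more distant corners move to $|z|=1$, and take a second limit. For this solution the integrand of \eqref{defect} vanishes on the ray $z=0$, and $\int_0^1(\frac12-|\hat Q|^2)\,d\rho/\rho$ is finite on one of the lines $z=\pm1$.

On the ray, $\hat P=\frac12\Pi$, where $\Pi$ projects onto a fixed plane. It follows that the orthogonal complement of the plane is independent of $\rho$. So $\hat P$ is constant on the ray, and $\hat Q_z=0$ there by \eqref{hm}. Since $|\hat Q|^2=\frac12$, the two sides of \eqref{Z} have the same trace, and hence are equal on the ray. Therefore $[\hat P,\hat Q]=0$ and $\hat Q^2=\frac14\Pi$. The difference of the two sides is nonnegative everywhere, so its $z$-derivative also vanishes on the ray. The imaginary part of this statement is $[\hat P_z,\hat Q]=0$. The identity
\[
\hat P_z=\hat Q_\rho-\rho^{-1}\hat Q+2\rho^{-1}[\hat P,\hat Q]
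\]
then gives $[\hat Q_\rho,\hat Q]=0$. As $\hat Q$ is diagonalizable with constant eigenvalues $\frac12,-\frac12,0,\dots,0$, it is constant on the ray.

In a suitable basis, $\hat F$ thus has the same Cauchy data as $\diag(\nu(0),\mu(0),1,\dots,1)$, and the two solutions coincide by analyticity. Then $|\hat Q|^2=\rho^2/(2\rho^2+2z^2)$, and the integral on $z=\pm1$ diverges. This proves the claim.

After shifting indices, we have therefore found a fixed word $\bv_a,\dots,\bv_b$, with $b\geq a+2$, such that $z_a,\dots,z_{b-1}$ stay bounded while $\ell_a,\ell_b\to\infty$. In particular $\kappa_a,\kappa_b\to1$. By \eqref{rod}, all $\|\bv_j\|$ with $a\leq j\leq b$ are bounded at $(1,0)$. Before the dilation this point had height tending to zero, so \eqref{noncoll} shows that these vectors span a plane.

\emph{Step 3: the block is collapsible.} Let $H_0=V_{[a,b]}\cap\ker Y$. For $\chi\in H_0$,
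\begin{equation}\label{moment}
\langle(z_{b-1}-A)\chi,\chi\rangle+\langle(B-z_a)\chi,\chi\rangle=(z_{b-1}-z_a)|\chi|^2\leq C|\chi|^2,
\end{equation}
and every term in the eigenvector expansions on the left is nonnegative. Let $s\to\infty$ so slowly that $2s\leq\min(\ell_a,\ell_b)$ and \eqref{noncoll} applies at height $s$. By \eqref{omega}, \eqref{rod} and \eqref{dlow},
\[
\omega_a(z_a-s)+\omega_b(z_{b-1}+s)\leq Cd/s,\qquad d:=\min(d_a^-,d_{b-1}^+).
\]
From \eqref{moment} we get $|\pi_{\leq a}\chi|^2+|\pi_{\geq b}\chi|^2\leq C|\chi|^2/s$. By \eqref{moment} and the Cauchy--Schwarz inequality,
\[
\langle\chi,\psi_b\rangle^2+\langle\pi_{\leq a}\chi,\psi_b\rangle^2\leq C|\chi|^2\Big(\sum_{i\geq b}\frac{\eta_i(\psi_b)^2}{z_i-z_a}+\sum_{i<a}\frac{\xi_i(\psi_b)^2}{z_{b-1}-z_i}\Big)\leq C|\chi|^2\omega_b(z_{b-1}+s)\leq\frac{Cd}s|\chi|^2 .
\]
The same bound holds for $\langle\chi,\psi_a\rangle^2+\langle\pi_{\geq b}\chi,\psi_a\rangle^2$.

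If $\bv_a=\bv_b$, then taking $\chi=\psi_b-\psi_a$ gives $|\chi|^2\leq Cd/s$, contrary to $|\chi|^2\geq d_{b-1}^+$. So the block is planar, and the vectors $\chi_j=\psi_j-x_j\psi_a-y_j\psi_b$ form a basis of $H_0$. Let $S$ be their Gram matrix, and put
\begin{equation}\label{tpm}
t^+=\dist(\psi_b,V_{\leq a})^2,\qquad t^-=\dist(\psi_a,V_{\geq b})^2 .
\end{equation}
Since $t^\pm\geq d$, the estimates above show that, uniformly in $\chi\in H_0$ and $x,y\in\R$,
\[
\dist(\chi+y\psi_b,V_{\leq a})^2\sim|\chi|^2+t^+y^2,\qquad\dist(\chi+x\psi_a,V_{\geq b})^2\sim|\chi|^2+t^-x^2 .
\]
Now $D_{[-N,j]}/D_{[-N,a]}$ is the Gram determinant of $\psi_{a+1},\dots,\psi_j$ modulo $V_{\leq a}$, and $D_{[j,N]}/D_{[b,N]}$ is that of $\psi_j,\dots,\psi_{b-1}$ modulo $V_{\geq b}$. Hence $k_b/k_a\sim t^+/t^-$, which forces $t^+\sim t^-$. In the same way $k_j/k_a\sim q_j(S/t^-)$ for $a<j<b$. Since $k_j/k_a\leq1+o(1)$, the block is collapsible, contradicting stability.
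\end{proof}

\subsection{Upper bounds}
Let $m_0$ and $L$ be as in Theorem \ref{thm1}.

\begin{proposition}\label{up}
Consider a sequence of balanced configurations with $N>m_0$, $z_0=0$, $L\leq1$ and $F(1,0)=G_0$, each having a rod of length at least $c_0$ which meets $[-1,1]$. Then for each fixed $b$, the length $\ell_b$ is bounded.
\end{proposition}

\begin{proof}
Suppose not. After a reflection and passing to a subsequence, there is a least $b>m_0$ with $\ell_b\to\infty$, and $z_{b-1}$ is bounded. Choose $|a|\leq m_0$ with $\bv_a=\bv_b$. By Proposition \ref{low}, the rods $\Gamma_{a-1},\dots,\Gamma_b$ are controlled. Put $\chi=\psi_b-\psi_a$ and $u=A\chi$, and let $\zeta\to\infty$ be the midpoint of $\Gamma_b$.

Write \eqref{Omega} as $\Omega=\Theta+\Omega^+-\Omega^-$, where $\Omega^+$ and $\Omega^-$ are the finite sums involving the $\xi_i$ and the $\eta_i$ respectively. By \eqref{weight}, $\Theta$ is bounded and $\Omega^\pm=O(1/\zeta)$. Moreover $\Omega^+(\psi_a,\cdot)=\Omega^-(\psi_b,\cdot)=0$ and $\Omega^+(\psi_b,\psi_b)\geq c/\zeta$. Define
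\[
\lambda=\Omega(\cdot,\psi_b)/\Omega(\psi_b,\psi_b),\qquad\bar\psi=\psi-\lambda(\psi)\psi_b\quad\text{for }\psi\in V_{[a,b]} .
\]
The Cauchy--Schwarz inequality for $\Theta+\Omega^+$ gives $|\lambda(u)|\leq C\sqrt\zeta$. By \eqref{rel},
\[
1-\lambda(\psi_a)=\lambda(\chi)=\lambda(u)/\zeta\to0 .
\]

Since $\Omega$ has at most one positive eigenvalue, $\Omega\leq0$ on $\ker\lambda$. So on $\ker\lambda$, the eigenvalues of $\Omega^+$ relative to $\Omega^-$ are at most $1$. Computing in the basis $\bar\psi_a,\dots,\bar\psi_{b-1}$, their product is
\[
\lambda(\psi_a)^2\prod_{a\le i<b}d_i^+/d_i^-=\lambda(\psi_a)^2,
\]
because the configuration is balanced. Each eigenvalue is therefore at least $\lambda(\psi_a)^2$. For $\psi$ with bounded coefficients, it follows that
\begin{equation}\label{small}
\frac{\xi_{a-1}(\bar\psi)^2}{\zeta-z_{a-1}}\leq\Theta(\bar\psi,\bar\psi)\leq\big(1-\lambda(\psi_a)^2\big)\,\Omega^-(\psi,\psi)\leq\frac{C|\lambda(\chi)|}\zeta .
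\end{equation}

Taking $\psi=\chi$ gives $\xi_{a-1}(\chi)\to0$. Hence $|\xi_{a-1}(\psi_b)|\geq c$, and $\xi_{a-1}(u)=z_{a-1}\xi_{a-1}(\chi)\to0$. Taking $\psi=u$ then gives $\lambda(u)\to0$, that is, $\lambda(\chi)=o(1/\zeta)$. Now \eqref{small} improves to $\Theta(\bar\chi,\bar\chi)=o(\zeta^{-2})$, and we reach the contradiction
\[
0=\Omega(\bar\chi,\psi_b)=\Theta(\bar\chi,\psi_b)+\lambda(\psi_a)\,\Omega^+(\psi_b,\psi_b)\geq\frac{c-o(1)}\zeta . \qedhere
\]
\end{proof}

\section{Soliton Existence and Nonexistence}

\subsection{A fixed point argument}\label{6.1}
Fix $N$ and set $z_0=0$. Let $J$ be either the set of all indices $|j|\le N$, or one period of a periodic sequence. In the second case the lengths are extended periodically. For small $\delta>0$, let $\Delta_\delta$ be the simplex $\{\ell_j\geq\delta,\ \sum_J\ell_j=1\}$, and let $p(\ell)$ be a point with $\rho>0$ depending continuously on $\ell\in\Delta_\delta$.

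Since $F\le G$, \eqref{det} gives $cG\leq F(p)\leq G$ with $c\in(0,1)$ independent of $(\ell,G)$. Let $\operatorname{pr}$ be the nearest point projection to $\Delta_\delta$. Then
\[
(\ell,G)\longmapsto\big(\operatorname{pr}(\ell+(\log k_j)_{j\in J}),\ G_0+G-F(p)\big)
\]
is a continuous self-map of the compact convex set $\Delta_\delta\times\{G_0\leq G\leq G_0/c\}$. By Brouwer's theorem it has a fixed point, at which
\begin{equation}\label{fixed}
F(p)=G_0,\qquad k_j=\max_{i\in J}k_i\quad\text{for all }j\in J\text{ with }\ell_j>\delta .
\end{equation}
The second component of the map alone shows that $F(p)$ can be prescribed for any fixed lengths.

\subsection{Theorem \ref{thm1} existence}
Let $N>m_0$, let $J$ consist of all indices, and take $p=(\max(L,\epsilon),0)$ with $0<\epsilon<1$. Dilate a solution of \eqref{fixed} so that $p=(1,0)$, and normalize $\max\kappa_j=1$. The total length now lies between $1$ and $1/\epsilon$, and some rod of length at least $1/(2N+1)$ meets $[-1,1]$. By Proposition \ref{low}, all lengths stay bounded below as $\delta\to0$. So for small $\delta$ the configuration is balanced.

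If $L<\epsilon$ before the dilation, then the total length afterwards is $1/\epsilon$. For fixed $N$ and small $\epsilon$, this is excluded by Proposition \ref{up}. Thus for each $N$ there is a balanced configuration with $L=1$ and $F(1,0)=G_0$.

One of the rods with $|j|\le m_0$ has length at least $1/(2m_0+1)$, so both propositions apply as $N\to\infty$. Along a subsequence, each $\ell_j$ converges to a positive finite number. The limit corners do not accumulate, by Proposition \ref{low}. Lemmas \ref{limit} and \ref{reg} now provide a soliton with the given rod sequence and with $F(L,z_0)=G_0$.

\subsection{Theorem \ref{thm2} existence}
Let $J=\{1,\dots,m\}$ be a period, and take $p=(1,0)$. Fix $\delta$ and let $N\to\infty$ in \eqref{fixed}, along a subsequence for which the lengths converge and $J_\delta=\{j\in J\mid\ell_j>\delta\}$ is constant. By Lemma \ref{limit} the limit is periodic, and hence so are its cone angles. After normalizing $\alpha$, the limit has $\kappa_j\leq1$, with equality for $j\in J_\delta+m\Z$.

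If $\delta\to0$ and $N=N(\delta)$ is chosen large enough, the finite configurations therefore satisfy the hypotheses of Proposition \ref{low} with $R=1$. So $J_\delta=J$ for small $\delta$, and the corresponding limit is a space-periodic soliton. Its asymptotics are treated in Section \ref{7.2}.

\subsection{Necessity of stability}
Let $F$ come from a space-periodic, asymptotically Kasner soliton with $m$ rods per period. Then $|P|$ and $|Q|$ are bounded. We assume that $\bv_a,\dots,\bv_b$ is collapsible and derive a contradiction.

\emph{Step 1: approximation.} Let $F_N$ be the solution of a configuration having the same rods as $F$ for $|j|\leq N$. Choose $G$ so that $F_N(R,0)=F(R,0)$, where $3R=\min|z_\pm|$. The function $\dist(F,F_N)$ is subharmonic on the ball $B_{2R}\subset\R^3$, and is at most $C\log(4R/\rho)$ there. By the mean value inequality it is bounded on $B_R$, uniformly in $N$. By Lemma \ref{limit}, $F_N$ subconverges to a periodic solution $F'$ at bounded distance from $F$.

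Set $\mathcal D=F'^{-1}\nabla F'-F^{-1}\nabla F$. From \eqref{hm} we obtain the Mazur identity \cite{Mazur}
\[
\nabla(F^{-1}F')=F^{-1}\mathcal D^tF',\qquad\Delta\tr(F^{-1}F')=\tr(F^{-1}\mathcal D^t\cdot F'\mathcal D)\geq0 .
\]
A bounded subharmonic function on $\R^2\times S^1$ is constant. Hence $\mathcal D=0$, the two solutions have the same $\alpha$, and $F^{-1}F'$ is a constant matrix. By regularity each $\bv_j$ is an eigenvector of this matrix, and the eigenvalue is the value of $\kappa_j^2$ for $F'$. The vectors $\bv_a,\bv_{a+1},\bv_b$ are coplanar. They are pairwise independent, since a planar block with $\Det_2(\bv_a,\bv_b)=1$ is not collapsible (Section \ref{8.1}). So the matrix is scalar on their plane. For the configurations $F_N$ we conclude that
\begin{equation}\label{near}
k_j/k_a\to1,\qquad a\leq j\leq b .
\end{equation}

\emph{Step 2: a competitor for $\mathcal E$.} Let $I$ be the set of indices outside $(a,b)$, let $H'=V_{\leq a}+V_{\geq b}$, and let $\Phi=H'^\perp$. Take $\chi_j$ and $t^\pm$ as in the proof of Proposition \ref{low}. Given $S$, define an inner product $h'$ which equals $h$ on $H'$, and for which the $\chi_j$ are orthogonal to $H'$ with Gram matrix $\max(t^+,t^-)S$. Then
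\[
k_i(h')=k_i^I\leq k_i\quad(i\in I),\qquad k_j(h')\leq\max(k_a^I,k_b^I)\,q_j(S)\quad(a<j<b),
\]
and the trace term decreases by the trace of $Y^*Y$ over $\Phi$. The ratio $k_i^I/k_i$ is the determinant on $\Phi$ of the quadratic form $|\pi_{\geq i}\varphi|^2$ if $i\leq a$, and of $|\pi_{\leq i}\varphi|^2$ if $i\geq b$. Now $\mathcal E(h')\geq\mathcal E(h)$ for every $S$. In view of \eqref{near} and collapsibility, this implies that for unit vectors $\varphi\in\Phi$,
\begin{equation}\label{deficit}
|Y\varphi|^2+\sum_{i\leq a}\ell_i|\varphi-\pi_{\geq i}\varphi|^2+\sum_{i\geq b}\ell_i|\varphi-\pi_{\leq i}\varphi|^2\to0 .
\end{equation}

Identify $\Phi$ with a fixed Euclidean space of dimension $l=b-a-1$. Pass to a subsequence along which all $\xi_i(\psi_j)$, $\eta_i(\psi_j)$, $\xi_i(\varphi)$ and $\eta_i(\varphi)$ converge. Let $K^+$ and $K^-$ be the spaces of linear functionals on $\operatorname{span}\{\psi_j\}_{j\in\Z}$ having as orthonormal bases the limits of $\xi_i$ and of $\eta_i$, for $a\leq i<b$. Both have dimension $l+1$. The operator $A$ acts on $K^+$ and $B$ acts on $K^-$, with eigenvalues $z_i$.

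By \eqref{deficit} and \eqref{BA}, the limit of $\varphi\mapsto\langle\varphi,\cdot\rangle$ identifies $\Phi$ isometrically with a common hyperplane of $K^+$ and $K^-$, on which
\begin{equation}\label{AB}
\langle A\varphi,\varphi'\rangle_{K^+}=\langle B\varphi,\varphi'\rangle_{K^-}.
\end{equation}
Elements of $\Phi$ vanish on $\psi_j$ for $j\geq b$, while $\xi_{b-1}(\psi_b)\neq0$. So $\Phi$ consists exactly of the elements of $K^+$ which vanish on $\psi_b$.

\emph{Step 3: a null vector.} For $\varphi\in\Phi$, \eqref{rel} shows that the functional $A\varphi-B\varphi$ annihilates every $\psi_{j+m}-\psi_j$. If $A\varphi\in\Phi$, it also annihilates $\psi_j$ for $j\geq b$, and so it vanishes. By counting dimensions, choose $\varphi\neq0$ with $\varphi,A\varphi,\dots,A^{l-1}\varphi\in\Phi$. Then $A^k\varphi=B^k\varphi$ for $k<l$. With \eqref{AB}, this gives
\[
\sum_{a\leq i<b}z_i^k\big(\xi_i(\varphi)^2-\eta_i(\varphi)^2\big)=0,\qquad 0\le k<2l .
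\]
Since $2l\geq l+1$, each bracket vanishes. Hence, for fixed $\zeta$ different from the corners,
\[
\Omega_\zeta(\varphi,\varphi)\to0,\qquad\Omega_\zeta(\varphi,\psi_j)\to f_j(\zeta):=\sum_{a\leq i<b}\frac{\xi_i(\varphi)\xi_i(\psi_j)}{\zeta-z_i}\quad(j\geq b).
\]

The function $f_b$ is not identically zero. Otherwise $A^k\varphi\in\Phi$, and so $A^k\varphi=B^k\varphi$, for all $k$. This would give $\xi_i(\varphi)\xi_i=\eta_i(\varphi)\eta_i$ for each $i$, and hence $\varphi=0$. The residues of $f_b$ sum to $\varphi(\psi_b)=0$, so at least two of the numbers $\xi_i(\psi_b)$, $a\le i<b$, are nonzero.

Put $b'=b+m$, $\chi=\psi_{b'}-\psi_b$ and $u=A\chi$. On $V_{[b,b']}$, each limit functional $\xi_i$ with $a\le i<b$ is a multiple of $\xi_{b-1}$, and two of these multiples are nonzero. The relations $\xi_i(u)=z_i\xi_i(\chi)$ then force $\xi_i(\chi)=0$ for $a\leq i<b$. Thus $\Omega_\zeta(\varphi,\chi)\to0$.

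\emph{Step 4: conclusion.} Suppose $f_b(\zeta)\neq0$. In any limit of $\Omega_\zeta$ on the span of $\varphi,\chi,\psi_b$, the vector $\varphi$ is null and orthogonal to $\chi$, but is not in the kernel. There is at most one positive eigenvalue, so $\limsup\Omega_\zeta(\chi,\chi)\leq0$.

Apply \eqref{Omega} on $V_{[b,b']}$. Since $\Theta\geq0$, the limit of the finite sum, evaluated on $\chi$, is nonpositive on both sides of each pole. So its residues vanish. It follows that $\Theta(\chi,\chi)\to0$ and $\Omega_\zeta(\chi,\chi)\to0$. By \eqref{rel}, $\Omega_\zeta(u,u)=\zeta^2\Omega_\zeta(\chi,\chi)$, so $\Theta(u,u)\to0$ as well. Therefore
\[
0=\Omega_\zeta(\zeta\chi-u,\psi_{b'})\to\sum_{b\leq i<b'}\xi_i(\chi)\xi_i(\psi_{b'})=\sum_{b\leq i<b'}\xi_i(\psi_{b'})^2>0 .
\]
This contradiction shows that the rod sequence is stable.

\section{Soliton Topology and Asymptotics}

\subsection{Topology}
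The union of the principal orbits has fundamental group $\Z^n$. Adding the codimension-two submanifold $\Sigma_j$ lying over $\Gamma_j$ kills $\bv_j$. So $M^{n+2}$ is simply connected when the rod sequence generates $\Z^n$.

If $\bv_j=\bv_{j'}$ with $j<j'$, the corresponding circle sweeps out a 2-sphere over an arc joining $\Gamma_j$ to $\Gamma_{j'}$. This sphere meets each of the closed oriented submanifolds $\Sigma_j$, $\Sigma_{j'}$ once transversally, and misses all other $\Sigma_i$. There are infinitely many disjoint pairs of such indices, so $b_2=b_n=\infty$.

Over the exterior of a large half-disc, the same argument shows that the fundamental group at infinity is $\Z^n/\Lambda$. Here $\Lambda$ is generated by the vectors which occur infinitely often. For a periodic sequence generating $\Z^n$, this group is trivial.

Given integers $p_3,\dots,p_n\geq0$, place $\e_1$ in all even positions. Fill the odd positions with one copy each of $\e_3,\dots,\e_n$, and infinitely many copies each of $\e_2$ and $\e_2+p_i\e_i$, $3\leq i\leq n$. A planar block alternates between $\e_1$ and one other vector, so the sequence is stable by Theorem \ref{thm3}. It generates $\Z^n$, and $\Z^n/\Lambda=\bigoplus_i\Z/p_i\Z$. This proves Theorem \ref{thm4}.

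\subsection{Asymptotics}\label{7.2}
Let $F$ be one of the periodic solutions constructed above, with period $1$. By \eqref{hm}, the matrix $\bar P=\int_0^1P\,dz$ is constant. Interior estimates give $\partial_z^kP=O(\rho^{-k})$ and $\partial_z^kF=O(\rho^{-k})$ for every $k$, in the norm defined by $F$. This norm differs from a fixed one by at most a fixed power of $\rho$. By periodicity, $P-\bar P$ and $Q$ are therefore $O(\rho^{-\infty})$.

Integrating $\partial_\rho(F\rho^{-2\bar P})=2\rho^{-1}F(P-\bar P)\rho^{-2\bar P}$, we find that $F=F_\infty\rho^{2\bar P}+O(\rho^{-\infty})$, along with its derivatives. The entries of the leading term are combinations of powers of $\rho$ and $\log\rho$, so this term is exactly symmetric. It is positive definite for large $\rho$, and $\bar P$ is self-adjoint with respect to it. In a suitable basis, then,
\[
F=\diag(\rho^{2\theta_1},\dots,\rho^{2\theta_n})+O(\rho^{-\infty}),\qquad e^{2\alpha}\sim c\rho^{s-1},
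\]
where $\theta_i\geq0$, $\sum\theta_i=1$ and $s=\sum\theta_i^2$. In the variable $\tau=\rho^{(1+s)/2}$ this is the Kasner metric with exponents $\frac{s-1}{s+1}$ and $\frac{2\theta_i}{s+1}$, whose sum and sum of squares both equal $1$.

\section{Diagonal Solutions, Wick Rotation, and Holonomy}

\subsection{Diagonal solutions}\label{8.1}
Given a planar block, consider the inner product on $V_{[a,b]}$ for which $\psi_a,\psi_b$ are orthonormal, and the $\chi_j$ are orthogonal to them with Gram matrix $S$. Then $q_j(S)=k_j^{[a,b]}$. By monotonicity in the index set,
\[
q_j(S)\geq k_j^{\{a,j,b\}}=(S_{jj}+x_j^2)(S_{jj}+y_j^2)/S_{jj}\geq(|x_j|+|y_j|)^2 .
\]
If $\Det_2(\bv_a,\bv_b)=1$, the coefficients $x_j,y_j$ are integers. So $\max q_j\geq4$ unless the block has the form $\bv_a,\bv_b,\bv_a,\dots,\bv_b$. In that case put $i=a+1$ and $j=a+2$. The index set $\{a,i,j,b\}$ gives
\[
q_i\geq(1+S_{ii})(1+1/S_{jj}),\qquad q_j\geq(1+S_{jj})(1+1/S_{ii}),
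\]
and $q_iq_j\geq16$. In either case the block is not collapsible.

Suppose now that all $\bv_j$ are coordinate vectors and that $G$ is diagonal. Reversing the sign of $\e_i$, together with all $\psi_j$ for which $\bv_j=\e_i$, preserves $\mathcal E$. It therefore preserves the minimizer, and so $F$ is diagonal. For diagonal $G_0$, the fixed point in Section \ref{6.1} may thus be found among diagonal $G$, and the resulting soliton is diagonal.

Equations \eqref{hm} and \eqref{alpha} are unaffected by changing the sign of one diagonal entry of $F$. So, as in \cite{KRWY}, the substitution $\phi^i\to\sqrt{-1}\,t$ gives a static vacuum metric. The rods with vector $\e_i$ become nondegenerate horizons, and the other rods keep the cone angle $2\pi$. When $n=3$, a horizon is a ring or a sphere according to whether its two neighbors carry equal or different vectors. This proves Theorem \ref{thm3}.

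\subsection{Holonomy}
It remains to compute the holonomy in Theorems \ref{thm1} and \ref{thm2}. The manifold $M^{n+2}$ is simply connected and not contractible, so it is not flat. The torus acts on each de Rham factor through a quotient torus. These actions have positive cohomogeneities, whose sum is at most two. A simply connected manifold with a torus action of cohomogeneity one has dimension at most three, and is flat if it is Ricci flat. Hence $g$ is irreducible.

By Berger's classification \cite{Besse}, the holonomy is $SO(n+2)$ unless $g$ has a parallel K\"ahler, $G_2$, or $Spin(7)$ form $\beta$. We may take $\beta$ to be $T^n$-invariant; in the hyper-K\"ahler case, a torus acting on the 2-sphere of K\"ahler forms has a fixed point. By Cartan's formula, the value of $\beta$ on generators of the torus is constant. It vanishes when one of the generators is some $\bv_j$, and these vectors span. Thus $\beta$ restricts to zero on the principal orbits, which have codimension two.

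A $G_2$ form cannot vanish on a 5-plane $E$. If it did, the cross product with a unit vector $x\in E$ would inject the 4-plane $E\cap x^\perp$ into the 2-plane $E^\perp$. Contraction with a unit vector reduces the $Spin(7)$ case to this one. A K\"ahler form can vanish on a subspace of codimension two only if $n=2$. In that case $\Sigma_j$ is a holomorphic sphere, of self-intersection $-2$ by adjunction, and so the block $\bv_{j-1},\bv_j,\bv_{j+1}$ is collapsible. This contradicts stability, and completes the proofs of Theorems \ref{thm1} and \ref{thm2}.

\end{document}
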